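\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSU{PSU}
\DeclareMathOperator\PGU{PGU}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sz{Sz}
\DeclareMathOperator\Ree{Ree}
\DeclareMathOperator\wt{wt}
\newcommand\PP{{\mathbb P}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Plane curves with many inner Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an irreducible plane curve of degree $d\ge 4$, with arbitrary
singularities, over an algebraically closed field of characteristic $p>0$.
A smooth point of $C$ is an inner Galois point if projection from it is a
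Galois cover. We show that, if the number of such points exceeds an
absolute constant, then either they are collinear or $C$ is a Hermitian
curve, a Ballico--Hefez curve, or the curve $y=x^q$ with $q$ a power of $p$.
Hence, for large $d$, every curve other than the Hermitian curve and $y=x^q$
has at most $d$ inner Galois points. This bound is sharp; the bounds
previously known were cubic in $d$. We also show that three non-collinear
inner Galois points characterize the Hermitian curve, once the genus
exceeds a fixed multiple of the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an irreducible plane curve of degree $d\ge 4$ over an
algebraically closed field $k$, let $X$ be its normalization, and let $g$ be
the genus of $X$. Projection from a smooth point $P$ of $C$ defines a
morphism $\pi_P\colon X\to\PP^1$ of degree $d-1$. Following Yoshihara, one
calls $P$ an \emph{inner Galois point} if $\pi_P$ is a Galois cover. We
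write $\delta(C)$ for the number of these points.

The basic questions about inner Galois points are how many there can be and
how they are arranged. For smooth curves in characteristic zero, Miura and
Yoshihara \cite{MY,Y} showed that $\delta(C)\le 4$, and Yoshihara
conjectured the same bound for singular curves (see \cite{F5}). In
characteristic $p>0$ there is no absolute bound. This is shown by the
following curves, in which $q$ is a power of $p$.
\begin{enumerate}
\item The \emph{Hermitian curve} $x^{q+1}+y^{q+1}+1=0$ has $q^3+1$ inner
Galois points \cite{Ho}.
\item The \emph{Ballico--Hefez curve}, parametrized by
$(x,y)=(t^q+t,\,t^{q+1})$, has degree $q+1$ and has $q+1$ inner Galois
points \cite{F2}. They lie on a smooth conic if $p$ is odd, and on a line if
$p=2$.
\item The \emph{Fukasawa--Hasegawa curve} $y=x^q$ has infinitely many inner
Galois points, and no other curve does \cite{FH}.
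\end{enumerate}
We use these names for all projectively equivalent curves.

Smooth curves in characteristic $p$ were classified according to $\delta(C)$
by Fukasawa \cite{F1}. Much less has been known for singular curves, whose
automorphisms need not extend to the plane. Leaving aside the curves in
(iii), Fukasawa proved that $\delta(C)\le (d-1)^3+1$ for $p\ne2$ \cite{F3},
and then that
\begin{equation}\label{old}
\delta(C)\le (M(C)+1)(2g-2)+3d
\end{equation}
for all $p$, where $M(C)\le d$ is the order of contact of a general tangent
line \cite{F4}. The right side of \eqref{old} can be of order $d^3$. He also
raised the problem of classifying the curves with non-collinear Galois
points \cite{F6}. In another direction, Korchm\'aros, Lia and Timpanella
\cite{KLT} determined the group generated by the Galois groups at two inner
Galois points, under the hypothesis that each of the two groups fixes its
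point.

Our main result says that, beyond an absolute constant, the three families
above account for all non-collinear configurations.

\begin{thm}\label{main}
There is an absolute constant $N$ with the following property. Let $C$ be an
irreducible plane curve of degree $d\ge4$ over an algebraically closed field
of characteristic $p>0$. If $\delta(C)>N$, then one of the following holds:
\begin{enumerate}
\item the inner Galois points of $C$ are collinear;
\item $C$ is a Hermitian, Ballico--Hefez or Fukasawa--Hasegawa curve.
\end{enumerate}
\end{thm}

Since a line contains at most $d$ points of $C$, we obtain a linear bound in
place of \eqref{old}.

\begin{cor}\label{bound}
If $C$ is neither a Hermitian curve nor a Fukasawa--Hasegawa curve, then
$\delta(C)\le\max(d,N)$.
\end{cor}

The Ballico--Hefez curves of degree at least $N$ attain this bound, in every
positive characteristic. Alternative (i) of Theorem~\ref{main} is needed,
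since for $p=2$ there are smooth curves of arbitrarily large degree $d$ with
$d$ collinear inner Galois points \cite{F1}. We do not classify the curves
in (i), and we have not computed $N$.

Theorem~\ref{main} is obtained by combining the next two results, with
$N=N(c_1)$. The first of them requires only three Galois points. In both, the
characteristic is positive and the constants do not depend on it.

\begin{thm}\label{large}
There is an absolute constant $c_1$ such that, if $g>c_1d$ and $C$ has three
non-collinear inner Galois points, then $C$ is a Hermitian curve.
\end{thm}

\begin{thm}\label{small}
For every $c>0$ there is a constant $N(c)$ such that, if $g\le cd$ and
$\delta(C)>N(c)$, then $C$ is a Ballico--Hefez curve or a
Fukasawa--Hasegawa curve.
\end{thm}

To prove Theorem~\ref{large}, we turn the hypothesis into information about
the ramification of the group $G$ generated by the three Galois groups, and
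then recognize $G$ from this ramification. The main obstacle is that the
Galois group at $P$ may move $P$, in which case it does not preserve the
class $L$ of a line section. We show that the fixed divisor $Z$ of
$|K_X-L|$ corrects this, for all the Galois points at once: the class $L+Z$
is $G$-invariant. Moreover, $Z$ is small and is almost invariant under each
Galois group. If some Galois group moves its point, this forces $G$ to have a
very large inertia group. The Riemann--Hurwitz formula then shows that $G$ is
doubly transitive, and the subgroup structure of the groups of Lie rank one
gives a contradiction. The proof of Theorem~\ref{small} builds on Fukasawa's
methods in \cite{F4}, namely counting singular points of the dual curve and
projecting from a singular point of~$C$.

Section~2 contains the results about group actions on $X$. We prove
Theorem~\ref{large} in Section~3 and Theorem~\ref{small} in Section~4. The
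facts we quote about finite groups are stated in an appendix.

\medskip
\textbf{Notation:} From now on $k$ has characteristic $p>0$, we put $n=d-1$,
and `Galois point' means inner Galois point. The Galois group at $P$ is
$\Gamma_P\le\Aut(X)$, which has order $n$. For any other group, a point in
the subscript denotes a stabilizer. We refer to points of $X$ as
\emph{branches}, and identify a smooth point of $C$ with its branch. A line
$\ell$ cuts out a divisor $D_\ell$ on $X$. The coefficient of a branch $z$
in $D_\ell$ has the same value $a(z)$ for all lines $\ell$ through the center
of $z$, except for the tangent line $T_z$, where it has a larger value
$b(z)$. We call $z$ a \emph{cusp} if $a(z)>1$. Reduced effective divisors
are identified with sets.

\section{Group theory}

In this section we record how two Galois groups act on the line joining
their points, and then prove a genus bound for groups having a certain kind
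of ramification. We use the following standard facts about finite groups of
automorphisms of curves \cite[Ch.~11]{HKT}.
\begin{itemize}
\item The stabilizer $I$ of a point has a normal Sylow $p$-subgroup $I_1$,
and $I/I_1$ is cyclic.
\item The different exponent at that point is $\sum_{i\ge0}(|I_i|-1)$, where
the $I_i\unlhd I$ are the ramification groups.
\item If $g\ge2$, then $\Aut(X)$ is finite and acts faithfully on
$H^1(X,\mathbb{Q}_l)$ for primes $l\ne p$.
\end{itemize}
An orbit is \emph{short} if its points have nontrivial stabilizers.

If $P$ is a Galois point and $\ell$ is a line through $P$, then $D_\ell-P$
is a fiber of $\pi_P$. So it is $e$ times a $\Gamma_P$-orbit, where $e$ is
the order of the stabilizers in this orbit. The first assertions of the next
lemma are due to Fukasawa; see \cite[Lemma~2.5]{F3} and \cite{F5}.

\begin{lemma}\label{two}
Let $P$ and $Q$ be distinct Galois points, and put $D=D_{PQ}$.
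\begin{enumerate}
\item $D$ is reduced, and\/ $\Gamma_P$ acts regularly on $D\setminus\{P\}$.
\item $\Gamma_P\cap\Gamma_Q=1$, and a nontrivial automorphism of $X$ has at
most $2n$ fixed points.
\item Each $z\in D\setminus\{P,Q\}$ is fixed by at least $n-1$ elements of\/
$\Gamma_Q\Gamma_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the coefficients of $P$ and $Q$ in $D$, and say
$\alpha\ge\beta$. The nonzero coefficients of $D-P$ are all equal, as are
those of $D-Q$. If $\alpha\ge2$, this gives $\beta=\alpha-1$ and then
$(\alpha,\beta)=(2,1)$. A third branch in $D$ would have coefficient both $1$
and $2$, so $d=3$, which is excluded. Thus $\alpha=\beta=1$, and (i) follows.

The functions $\pi_P$ and $\pi_Q$ generate $k(X)$. So an automorphism
$\sigma\ne1$ moves one of them, say $x$, and the image of
$(x,x\circ\sigma)\colon X\to\PP^1\times\PP^1$ is not the diagonal. The
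pullback of the diagonal has degree $2n$, which proves (ii). For (iii), each
of the $n-1$ branches $z'\in D\setminus\{P,Q\}$ determines
$\sigma\in\Gamma_P$ and $\tau\in\Gamma_Q$ with $\sigma z=z'$ and
$\tau z'=z$. The products $\tau\sigma$ are distinct by (ii).
\end{proof}

The following proposition concerns an arbitrary smooth projective curve $X$.
The first step of its proof is a Riemann--Hurwitz argument of the kind used
by Stichtenoth \cite{St} and Henn \cite{He}.

\begin{prop}\label{rankone}
There is an absolute constant $c_0\ge3$ with the following property. Suppose
that $X$ has genus $g\ge2$, that $H\le G\le\Aut(X)$, and that $w\in X$. Put
$\Omega=Gw$ and $\Delta=Hw$, and let $U$ be the Sylow $p$-subgroup of $G_w$.
Assume that
\begin{enumerate}
\item $X/U$ is rational, and $U$ acts freely on $X\setminus\{w\}$;
\item $G$ acts faithfully on $\Omega$;
\item $\Delta\ne\Omega$ and $|H_w|\ge c_0|\Delta|$.
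\end{enumerate}
Then $2g\ge(|\Delta|-1)(|\Delta|-2)$.
\end{prop}

\begin{proof}
We first show that $G$ is doubly transitive on $\Omega$. Put $I=G_w$. By (i),
the group $U$ is nontrivial and its normalizer fixes $w$. So $U$ is a Sylow
$p$-subgroup of $G$, and $X\to X/G$ is tame outside $\Omega$. Write the
different exponent at $w$ as $|I|+b$. The Riemann--Hurwitz formula for $U$
gives $b=2g+|U|-2\ge2g$. The formula for $G$ reads
\[
2g-2=|\Omega|\,b-|G|+|G|\sum_i\Bigl(1-\frac1{t_i}\Bigr),
\]
where the $t_i$ are the ramification indices over the tame branch points.
Since $|\Omega|b>2g-2$, there is at most one such branch point. Let $t$ be
its index, with $t=1$ if there is none. Then
\[
|\Omega|\,\varepsilon=(2g-2)t,\qquad\text{where }\varepsilon=tb-|I|.
\]
Thus $\varepsilon$ is a positive integer and
$|\Omega|\varepsilon<tb=|I|+\varepsilon$, whence $|\Omega|-1<|I|$. It follows
that every $I$-orbit in $\Omega$ is short. The map $X/U\to X/I$ is a tame
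cyclic cover of rational curves, so it ramifies at no more than one point
besides the image of $w$. By (i), the set $\Omega\setminus\{w\}$ is therefore
a single regular $U$-orbit. So $G$ is doubly transitive, and its two-point
stabilizers are isomorphic to the cyclic group $I/U$.

Suppose that $G$ has a regular normal subgroup $E$. Then $EU$ is a Frobenius
group, so each of its irreducible representations in characteristic zero
which is nontrivial on $E$ has a nonzero $U$-fixed vector. Since $X/U$ is
rational, $E$ acts trivially on $H^1(X,\mathbb{Q}_l)$, a contradiction. Hence
$G$ is one of the groups of Lie rank one in Theorem~\ref{kos}, and $q$ is a
power of $p$ because $|\Omega|-1=|U|$. Since $|G|\ge c_0$, we may assume that
$q$ is large.

Let $G_0$, $\mu$ and $h$ be as in Table~A of the appendix. We claim that
$2g\ge\mu$. Unless $G_0=\PSL_2(q)$, this follows from
Lemma~\ref{lie}(i) applied to $H^1(X,\mathbb{Q}_l)$. If $G_0=\PSL_2(q)$, then
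$U$ is a minimal normal subgroup of $I$. The Riemann--Hurwitz formula for $U$
says that $2g=\sum_{i\ge2}(|I_i|-1)$, so $I_2=U$ and $2g\ge q-1=\mu$.

Now suppose that $(|\Delta|-1)(|\Delta|-2)>2g$. Since $\mu\ge h(h-1)$, we have
\[
|\Delta|>h+1\qquad\text{and}\qquad |H|\ge c_0|\Delta|^2>c_0\mu.
\]
If $p\nmid|H_w|$, then $H_w$ lies in a two-point stabilizer. By (iii), every
point of $\Delta$ is fixed by a nontrivial element of $H_w$, contrary to
Lemma~\ref{lie}(ii). So $p$ divides $|H_w|$. Then each point of $\Delta$ is
the unique fixed point of some $p$-element of $H$, and all $p$-elements of
$G$ lie in $G_0$. Hence $H\cap G_0$ fixes no point. It is a proper subgroup
of $G_0$, since $\Delta\ne\Omega$. Let $J$ be a maximal subgroup of $G_0$
containing it. Then $J$ has at least $|\Delta|$ Sylow $p$-subgroups. As
$[G:G_0]\le3$, we also have $|J|\ge c_0\mu/3$ and $|J_w|\ge c_0/3$. For large
$c_0$ this contradicts Lemma~\ref{lie}(iii).
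\end{proof}

\section{Characterizing the Hermitian curve}

In this section we prove Theorem~\ref{large}. Let $P,Q,R$ be non-collinear
Galois points, and assume that $g>c_1d$, where $c_1\ge32c_0$ is a
sufficiently large absolute constant. Since $2g\le(d-1)(d-2)$, we have
$d>2c_1$, so $d$ is large too. Put
\[
G=\langle\Gamma_P,\Gamma_Q,\Gamma_R\rangle,\qquad
H=\langle\Gamma_P,\Gamma_Q\rangle,\qquad D=D_{PQ}.
\]
By Lemma~\ref{two}(i), the sets $D_{PQ}$, $D_{PR}$ and $D_{QR}$ lie in a
single $G$-orbit $\Omega$. Thus $|\Omega|\ge3d-3>2n$, and $G$ is faithful on
$\Omega$ by Lemma~\ref{two}(ii).

We begin by producing an invariant divisor class. Let $L$ be a line section.
Since $h^0(K_X-L)=h^0(L)+g-d-1>0$, the linear system $|K_X-L|$ is nonempty.
Let $Z$ be its fixed divisor, and let $S$ be the support of $Z$.

\begin{lemma}\label{fixed}
For any distinct Galois points $A$ and $B$, the following hold:
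\begin{enumerate}
\item $\Gamma_A$ preserves the divisors $Z+A$ and $Z+D_{AB}$, and hence the
class of $L+Z$;
\item $\deg Z\le d-4$, and $S$ is disjoint from $D_{AB}$;
\item $(\deg Z+1)\,g\le 2d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|L|$ has no base points, $h^0(L-A)=h^0(L)-1$. By Riemann--Roch,
$h^0(K_X-L+A)=h^0(K_X-L)$, so the fixed divisor of $|K_X-L+A|$ is $Z+A$. The
group $\Gamma_A$ preserves the class of $L-A$, and hence this linear system
and its fixed divisor. It also preserves $D_{AB}-A$. This proves (i).

Next, $h^0(K_X-L-Z)=h^0(K_X-L)>0$. So $L+Z$ is special, and
\[
h^0(L+Z)=h^0(L)+\deg Z\ge\deg Z+3.
\]
Clifford's theorem gives $2(\deg Z+2)\le d+\deg Z$, that is,
$\deg Z\le d-4$. If $S$ met $D_{AB}\setminus\{A\}$, then by (i) it would
contain all $d-1$ of these branches, which is impossible. The same holds with
$A$ and $B$ interchanged, and (ii) follows.

Finally, $|L+Z|$ maps $X$ birationally onto a nondegenerate curve of degree
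less than $2d$ in $\PP^r$, where $r\ge\deg Z+2$. Castelnuovo's bound, which
is valid in every characteristic \cite{Ra}, implies that a nondegenerate
curve of degree $d'$ in $\PP^r$ has genus at most $d'^2/(2r-2)$. This gives
(iii).
\end{proof}

\subsection{The case that some Galois group moves its point}

We show that this case does not occur. After relabeling, we may assume that
the $\Gamma_P$-orbit of $P$ contains a branch $w\ne P$. By
Lemma~\ref{fixed}, the coefficient of $P$ in $Z+P$ is $1$, so $w$ has
coefficient $1$ in $Z$. Put $s=|S|$, so that
\[
1\le s\le 2d^2/g<2d/c_1.
\]
For any Galois point $A$ and any $z\in S$, the orbit $\Gamma_Az$ lies in
$S\cup\{A\}$. This has two consequences: the stabilizer of $z$ in $\Gamma_A$
is nontrivial, and at least half of the elements of $\Gamma_A$ carry $z$
into $S$.

Put $\Delta=Hw$. Since $H$ preserves $Z+D$, we have
$D\cup\{w\}\subseteq\Delta\subseteq D\cup S$. In particular
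$d+1\le|\Delta|<2d$. Also $\Delta\ne\Omega$, because $R\notin\Delta$. Let
$I=G_w$, and let $U$ be its Sylow $p$-subgroup.

\begin{lemma}\label{growth}
We have $|H_w|\ge c_0|\Delta|$ and $|I|>12g$.
\end{lemma}

\begin{proof}
The $n^2$ products $\tau\sigma$ with $\sigma\in\Gamma_P$ and
$\tau\in\Gamma_Q$ are distinct, and at least $n^2/4$ of them carry $w$ into
$S$. Hence
\[
|H_w|\ge\frac{n^2}{4s}\ge\frac{c_1n^2}{8d}\ge\frac{c_1}{32}\,|\Delta|,
\]
which is the first assertion.

We claim that $H\cap\Gamma_R=1$. An element of this intersection preserves
$Z+D$ and $Z+R$. So it preserves $D-R$, and therefore $D$. It also preserves
the fibers of $\pi_R$, and $P$ is the only branch of $D$ on the line $PR$.
Thus it fixes $P$, and so it is trivial by Lemma~\ref{two}(i).

The products $\rho\eta$ with $\rho\in\Gamma_R$ and $\eta\in H$ are therefore
distinct, and at least $(n/2)(n^2/4)$ of them carry $w$ into $S$. Since $d$
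is large,
\[
|I|\ge\frac{n^3}{8s}\ge\frac{n^3g}{16d^2}>12g.\qedhere
\]
\end{proof}

\begin{lemma}\label{free}
The curve $X/U$ is rational, and $U$ acts freely on $X\setminus\{w\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{growth}, the stabilizer in $I$ of each branch of $D_{PQ}$ has
order at least $3$. Interchanging $Q$ and $R$, we get the same for $D_{PR}$.
If $X/I$ had positive genus, or if $I$ had three short orbits, then the
Riemann--Hurwitz formula would give
\[
2g-2\ge -2|I|+(|I|-1)+\tfrac23|I|+\tfrac12|I|=\tfrac16|I|-1,
\]
contrary to Lemma~\ref{growth}. So $X/I$ is rational, and $I$ has exactly one
short orbit $\Lambda$ besides $\{w\}$. The tame cyclic cover $X/U\to X/I$ is
unramified outside the corresponding two points, so it is totally ramified
over both of them. Hence $X/U$ is rational and $U$ is transitive on
$\Lambda$. It remains to show that $U_z=1$ for $z\in\Lambda$.

Put $\tilde d=d+\deg Z$. Since $\Lambda$ contains $D_{PQ}\cup D_{PR}$, every
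$I$-orbit other than $\{w\}$ has at least $2d-1>\tilde d$ elements. There is
a unique divisor in $|L+Z|$ whose coefficient at $w$ is maximal. This divisor
is $I$-invariant, so it must be $\tilde d\,w$. As the class of $L+Z$ is
$G$-invariant,
\[
\tilde d\,z\sim L+Z\qquad\text{for all }z\in\Omega.
\]

Observe that if a subgroup of $U$ preserves the divisor of a function, then
it fixes that function, since $k^*$ has no elements of order $p$. The order
of the subgroup then divides the valuation of the function at $w$. Applying
this to the principal divisor $\tilde d(z-w)$, we find that $|U_z|$ divides
$\tilde d$ for each $z\in\Lambda$.

On the other hand, the lines joining the center of $w$ to $P$, $Q$ and $R$
are distinct, by Lemma~\ref{fixed}(ii). So there are two points
$A,B\in\{P,Q,R\}$ which are not on $T_w$. The stabilizers of $w$ in
$\Gamma_A$ and $\Gamma_B$ both have order $a(w)$. They are nontrivial and
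they intersect trivially, so the subgroup of $I$ which they generate is not
cyclic. It therefore contains an element of order $p$. This element preserves
the principal divisor $Z+D_{AB}-\tilde d\,w$, whose coefficient at $w$ is
$1-\tilde d$. Hence $p$ divides $\tilde d-1$, and so $U_z=1$.
\end{proof}

All the hypotheses of Proposition~\ref{rankone} are now satisfied. Since
$|\Delta|\ge d+1$, we conclude that $2g\ge d(d-1)$, which is impossible for a
plane curve of degree $d$.

\subsection{The case that each Galois group fixes its point}

Here $D$ is an orbit of $H$. We use the following consequence of
\cite[Thm.~1.1]{KLT}. If $\Gamma_P$ fixes $P$ and $\Gamma_Q$ fixes $Q$, and
if $g>10$ and $d>28$, then there is a power $q$ of $p$ such that one of these
holds:
\begin{itemize}
\item $d=q+1$, and $H$ is $\PSL_2(q)$ or $\SL_2(q)$;
\item $d=q^2+1$, and $H$ is $\Sz(q)$;
\item $d=q^3+1$, and $H$ is $\PSU_3(q)$, $\SU_3(q)$ or $\Ree(q)$.
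\end{itemize}
Thus $\Gamma_P$ is a $p$-group, and $|H_P|=|H|/d\ge n(q-1)/2\ge c_0d$.
We claim that $2g\ge(d-1)(d-2)$.

Suppose first that a nontrivial element of $\Gamma_P$ fixes a branch
$z\ne P$. Then $z\notin D$, and the cover $X\to X/H$ is wildly ramified at
$z$. So the $H$-orbit of $z$ contributes at least $|H|$ to the different. At
each point of $D$ the different exponent is at least $(|H_P|-1)+(n-1)$.
Therefore
\[
2g-2\ge-2|H|+|H|+d\,(|H_P|+n-2)=d(d-3),
\]
as claimed.

Suppose instead that $\Gamma_P$ acts freely on $X\setminus\{P\}$. By the
Deuring--Shafarevich formula \cite[Thm.~11.62]{HKT}, if $V$ is a $p$-group
with $X/V$ rational, then the $p$-rank of $X$ is
$1-|V|+\sum(|V|-|\mathcal O|)$, summed over the short orbits $\mathcal O$ of
$V$. Taking $V=\Gamma_P$ shows that the $p$-rank is zero. Now take for $V$
the Sylow $p$-subgroup of the stabilizer of $P$ in $G$, which contains
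$\Gamma_P$. The formula shows that $\{P\}$ is its only short orbit. The claim
follows from Proposition~\ref{rankone}, with $w=P$ and $\Delta=D$.

The claim says that $C$ is smooth. By \cite[Thm.~3 and Prop.~1]{F1}, a smooth
plane curve of degree at least $5$ which is not Hermitian has either at most
one Galois point or exactly $d$ Galois points, and in the latter case they
are collinear. So $C$ is Hermitian, and Theorem~\ref{large} is proved.

\section{Curves of small genus}

In this section we prove Theorem~\ref{small}. Fix $c$, and suppose that
$g\le cd$ and that $\delta=\delta(C)$ is large in terms of $c$. All implied
constants depend only on $c$. We assume that $C$ is not a
Fukasawa--Hasegawa curve. By \eqref{old}, the degree $d$ is then large as
well.

We first set up notation for the dual curve $C^*$. Let
$\varphi\colon X\to\PP^2$ be the natural map. For $A\in\PP^2$, the Wronskian
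$W_A=\det(A,\varphi,d\varphi)$ is a section of $K_X+2L$. If $\pi_A$ is
separable, then the divisor of $W_A$ is the different of $\pi_A$ plus
$2\sum a(z)z$, summed over the branches centered at $A$. The common zeros of
the $W_A$ form a divisor $F$ supported on the cusps. Removing $F$, we obtain
the Gauss map $\gamma\colon X\to C^*$. The line $\gamma(z)$ always passes
through the center of $z$, and it is $T_z$ if $z$ is not a cusp. Let $M$ be
the degree of $\gamma$, and let $M_s$ and $M_i$ be its separable and
inseparable degrees. Then
\[
\kappa:=M\deg C^*=2g-2+2d-\deg F=O(d).
\]

Define the \emph{weight} $\wt(\ell)$ of a line $\ell$ to be $M$ times the
multiplicity of $C^*$ at the point $\ell$. Thus
$\wt(\ell)=\sum_{\gamma(z)=\ell}\nu(z)$, where $\nu(z)$ is the order at $z$
of the pullback of a general line through $\gamma(z)$. Note that $M_i$
divides each $\nu(z)$. If $z$ is not a cusp, then in suitable coordinates
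$\varphi=(t:y:1)$ with $y$ of order $b(z)$, and $\gamma=(y':-1:y-ty')$. So
\begin{equation}\label{nu}
\nu(z)=\begin{cases} b(z)-1&\text{if }p\nmid b(z),\\
b(z)&\text{if }p\mid b(z).\end{cases}
\end{equation}

A \emph{branch line} of a Galois point $P$ is a line through $P$ over which
$\pi_P$ ramifies. By Lemma~\ref{two}(i), a branch line of $P$ contains no
other Galois point.

\begin{lemma}\label{weights}
If a branch line passes through no cusp, then its weight is at least $n/2$.
For all but $O(1)$ Galois points, every such branch line has weight exactly
$M$.
\end{lemma}

\begin{proof}
If the ramification index is $e\ge2$, then the fiber consists of $n/e$
branches, each tangent to the line with $b(z)\ge e$. So the weight is at
least $(n/e)(e-1)\ge n/2$. The genus formula for $C^*$ gives
\[
\sum_\ell\wt(\ell)\bigl(\wt(\ell)-M\bigr)\le\kappa^2.
\]
A line with $\wt(\ell)\ge n/2$ and $\wt(\ell)\ge2M$ contributes at least
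$n^2/8$ to the left side. Hence there are at most $8\kappa^2/n^2=O(1)$ such
lines, and each is a branch line of at most one Galois point.
\end{proof}

Call a Galois point \emph{typical} if it is not among the exceptions in
Lemma~\ref{weights}.

\subsection{The case that $C$ has no cusps}

Here $F=0$ and $\kappa=2g-2+2d>d$. If $C^*$ were a line, then $\gamma$ would
be a projection from a point and we would have $\kappa\le d$. So $C^*$ is not
a line. We use three known results.
\begin{itemize}
\item If $C$ has no cusps and $g\ge2$, then $M_s=1$ (Kaji
\cite[Thm.~4.1, Cor.~4.4]{Ka}).
\item If $M_i>1$, then $b(z)=M_i$ for almost all $z$ (Hefez--Kleiman
\cite{HK}).
\item If $M_i=d-1$ and $C^*$ is not a line, then $C$ is a Hermitian curve or
a Ballico--Hefez curve (Ballico--Hefez \cite{BH}).
\end{itemize}
A Hermitian curve of large degree does not satisfy $g\le cd$, so it is enough
to show that $M_i=n$.

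Every Galois point has a branch line, so $M\ge n/2$ by Lemma~\ref{weights}.
Let $P$ be typical. If $T_P$ were not a branch line, its weight would be $1$
or $2$, which is less than $M$. So $T_P$ is a branch line, of weight $M$. Say
its fiber consists of $j$ branches with ramification index $e=n/j$. Then
$b(P)=e+1$, and $b(z)=e$ for the other branches in the fiber. By \eqref{nu},
\begin{equation}\label{M}
M=n\ \text{ if }p\mid e,\qquad M\in\{n-j+1,\,n-j+2\}\ \text{ if }p\nmid e.
\end{equation}
Since $T_P$ is a smooth point of $C^*$, we also have $j\le M_s$.

If $g\ge2$, then $M_s=j=1$, so $M_i$ is $n$ or $d$. In the latter case
$dz\sim L$ for almost all $z\in X$, which is impossible in positive genus.
Thus $M_i=n$.

If $g=1$, then $C$ is singular, so there are distinct branches $z,z'$ with
the same center. Each $\Gamma_P$ contains an element taking $z$ to $z'$, and
these elements are distinct by Lemma~\ref{two}(ii). Point stabilizers on a
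curve of genus one have order at most $24$, so $\delta\le24$, a
contradiction.

Finally let $g=0$, so that $M$ divides $\kappa=2n$. The separable part of
$\gamma$ is a map of rational curves, whose different has degree $2M_s-2$. If
$M_s\ge2j$, then the fiber over $T_P$ contributes at least $M_s/2$ to this
degree. This can happen for at most three points $P$, so we may choose $P$
with $M_s<2j$. If $j=1$, then $M_s=1$, and \eqref{M} gives $M_i=n$ because
$n+1\nmid 2n$. We show that $j\ge2$ is impossible.

Suppose $j\ge2$ and $p\nmid e$. Then $M_i$ divides $e-1$, and it divides $e$
or $e+1$, so $M_i\le2$. Thus $n-j<M<4j$, whence $e\in\{2,3,4\}$. For large
$n$, it follows from \eqref{M} that $3<2n/M<4$ if $e=2$, and that $2<2n/M<3$
if $e=3$ or $4$. But $2n/M$ is an integer.

Suppose $j\ge2$ and $p\mid e$, so that $M=n$. For a finite group acting on
$\PP^1$ the second ramification groups are trivial. So the contribution of
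$T_P$ to the different of $\pi_P$ lies between $n$ and $j(2e-2)<2n-2$. As the
different has degree $2n-2$, there is another branch line, and it contributes
less than $n$. It is therefore tame, with index $e'$ say, and its weight is
$n-n/e'<M$. This is again a contradiction.

\subsection{The case that $C$ has a cusp}

We show that this case does not occur. There is at most one point $O\in\PP^2$
for which $\pi_O$ is inseparable, since any two projections generate $k(X)$.
If such a point exists, then it lies on $T_z$ for every branch $z$ which is
not a cusp.

Suppose that all cusps are centered at such a point $O$, and let $P$ be a
Galois point. Then $\pi_P$ can ramify only over $OP=T_P$. The ramification
index there is $b(P)-1$, which is prime to $p$ because $\pi_O$ is
inseparable. But $\PP^1$ has no nontrivial tame cover with at most one branch
point. (This argument is from \cite{F4}.) Hence we may choose a point $O$
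which is the center of a cusp and for which $\pi_O$ is separable. Let $B$ be
the set of branches centered at $O$, and let $r=\deg\pi_O$, so that $O$ has
multiplicity $d-r$.

For each Galois point $P$, the line $OP$ is a branch line of $P$, and its
fiber contains $B$. In particular the lines $OP$ are distinct. Given two
branches in $B$, we can choose $P$ so that $OP$ is tangent to neither; it
follows that $a(z)$ has a constant value $a\ge2$ on $B$. If $OP$ is tangent
to one branch in $B$, then it is tangent to all of them. This happens for at
most one $P$, which we discard.

For the remaining $P$, the fiber of $\pi_P$ over $OP$ has ramification index
$a$, and consists of $B$ and $r'=(r-1)/a$ further branches. The fiber of
$\pi_O$ over $OP$ is supported on these $r'$ branches and $P$. So it
contributes at least $r-r'-1\ge(r-1)/2$ to the different of $\pi_O$. If
$\rho$ denotes the degree of the part of this different outside $B$, then
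\begin{equation}\label{proj}
(\delta-1)\,\frac{r-1}2\le\rho\le2g-2+2r=O(d).
\end{equation}
Since $\delta$ is large, we have $r<d/4$.

\begin{lemma}
We have $r=1$.
\end{lemma}

\begin{proof}
Suppose first that some cusp is centered at a point $O'\ne O$. By B\'ezout's
theorem, $O'$ has multiplicity less than $d/4$, so $\deg\pi_{O'}>d/4$. The
preceding argument shows that $\pi_{O'}$ is inseparable; in particular $O'$
is unique. Choose $P$ so that $OP$ does not pass through $O'$. Then $OP$
meets every branch outside $B$ transversally, so $r'=0$ and $r=1$.

Now suppose that all cusps lie in $B$, and that $r>1$. For any Galois point
$P$, the section $W_P$ has the same order at all branches $z\in B$, since
they lie in a single fiber of a Galois cover. This order exceeds the
coefficient of $z$ in $F$ precisely when $\gamma(z)=OP$. Given $z,z'\in B$,
we can choose $P$ lying on neither $\gamma(z)$ nor $\gamma(z')$, so $z$ and
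$z'$ have the same coefficient in $F$. Therefore, if $OP=\gamma(z)$ for one
$z\in B$, then this holds for all $z\in B$. This happens for at most one $P$.

Choose a typical Galois point $P$ different from this one and from the one
already discarded. By \eqref{nu},
\[
M\le\wt(OP)\le ar'+1=r<n/2.
\]
So Lemma~\ref{weights} implies that $OP$ is the only branch line of $P$. The
different exponent of $\pi_P$ at each of the $n/a$ branches over $OP$ is
therefore $a(2g-2+2n)/n$. The divisor of $W_P$ agrees with $F$ on $B$, and so
\[
\kappa=r'\cdot\frac{a(2g-2+2n)}n+2=O(r).
\]
Since $F$ is supported on $B$, the divisor of $W_O$ shows that
$\rho\le\kappa$. Now \eqref{proj} gives $\delta=O(1)$, a contradiction.
\end{proof}

Thus $X\cong\PP^1$, and $B$ is an orbit of each $\Gamma_P$, of size
$n/a\le n/2$. Let $P$ and $Q$ be distinct Galois points, and put
$H=\langle\Gamma_P,\Gamma_Q\rangle$. Fix $w\in B$ and
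$z\in D_{PQ}\setminus\{P,Q\}$, so that $z\notin B$. The group $H_w$ contains
two distinct subgroups of order $a$, so it does not embed in $k^*$. Hence it
fixes no second point of $\PP^1$, and so $|B|\ne2$.

If $|B|\ge3$, then $H$ is finite, and $B$ is a wildly ramified orbit of $H$.
By the Riemann--Hurwitz formula, a finite group acting on $\PP^1$ has at most
one such orbit. So $H_z$ is cyclic of order prime to $p$, and acts freely
outside two points. Therefore $|H_z|\le|B|\le n/2$, contrary to
Lemma~\ref{two}(iii).

Hence $B=\{w\}$. Taking $T_w$ as the line at infinity, we may write $C$ as
$y=f(x)$, where $f$ is a monic polynomial of degree $d$. For
$P=(\alpha,f(\alpha))$ we have $\pi_P=(f(x)-f(\alpha))/(x-\alpha)$. Each
element of $H$ has the form $x\mapsto\lambda x+\lambda'$ with $\lambda^n=1$,
and an element of $H_z$ is determined by $\lambda$. By Lemma~\ref{two}(iii),
the field $k$ contains at least $n-1$ roots of $\lambda^n=1$, so $p\nmid n$.
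Thus $\Gamma_P$ is cyclic with a finite fixed point $u$, and
$\pi_P-(x-u)^n$ is constant. The same applies to $Q=(\beta,f(\beta))$, and
after a translation we may assume that $\Gamma_Q$ fixes $0$. Then
\[
f(x)\equiv(x-\alpha)(x-u)^n\equiv(x-\beta)x^n
\]
modulo polynomials of degree at most one. Here $u\ne0$, since
$\alpha\ne\beta$. Put $\theta=-\alpha/u$. Comparing coefficients of
$x^{d-i}$ gives the following equalities in $k$:
\[
\binom ni=\theta\binom n{i-1}\qquad(2\le i\le n-1).
\]
As $\binom n{n-1}=n\ne0$, none of these binomial coefficients vanishes. The
identity $i\binom ni=(d-i)\binom n{i-1}$ then gives $i\theta=d-i$ for $i=2$
and $i=3$. So $\theta=-1$ and $p\mid d$. It follows that
$\binom di=\binom ni+\binom n{i-1}$ vanishes in $k$ for $0<i<d$, which means
that $d$ is a power of $p$. Finally $\alpha=u$, so
$f(x)\equiv(x-u)^d\equiv x^d$. Thus $C$ is a Fukasawa--Hasegawa curve, which
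we had excluded. This proves Theorem~\ref{small}, and with it
Theorem~\ref{main}.

\appendix
\section*{Appendix. Groups of Lie rank one}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

We state here the results on finite groups which were used in
Proposition~\ref{rankone}. The first is proved in \cite{KOS}; the groups of
Ree type which appear there were shown to be Ree groups in work completed by
Bombieri \cite{Bo}.

\begin{thm}[Kantor--O'Nan--Seitz]\label{kos}
Let $G$ be a finite doubly transitive permutation group on $\Omega$ whose
two-point stabilizers are cyclic. Then either $G$ has a regular normal
subgroup, or $G$ is one of\/ $\PSL_2(q)$, $\PGL_2(q)$, $\Sz(q)$,
$\PSU_3(q)$, $\PGU_3(q)$, $\Ree(q)$ in its usual doubly transitive action.
\end{thm}

Let $G$ be one of these six groups, with $q$ large. Its socle $G_0$ is simple
and has index at most $3$. We define $\mu$ and $h$ by Table~A, and note that
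$\mu\ge h(h-1)$ in each row.
\[
\begin{array}{cccc}
G_0&|\Omega|&\mu&h\\
\hline
\PSL_2(q)&q+1&q-1&q^{1/2}\\
\Sz(q)&q^2+1&(q-1)\sqrt{q/2}&q^{2/3}\\
\PSU_3(q)&q^3+1&q^2-q&q\\
\Ree(q)&q^3+1&q^2-q&q
\end{array}
\]
\begin{center}Table~A\end{center}

\begin{lemma}\label{lie}
There is an absolute constant $c_2$ such that the following hold whenever
$q\ge c_2$ is a power of $p$.
\begin{enumerate}
\item If $G_0\ne\PSL_2(q)$, then every nontrivial representation of $G_0$ in
characteristic zero has degree at least $\mu$.
\item If $T$ is a two-point stabilizer in $G$, then at most $h+1$ points of\/
$\Omega$ have nontrivial stabilizer in $T$.
\item Let $J$ be a maximal subgroup of $G_0$ which fixes no point of\/
$\Omega$. Suppose that $|J|\ge c_2\mu$, and that for some $w\in\Omega$ the
order of $J_w$ is divisible by $p$ and is at least $c_2$. Then $J$ has at
most $h+1$ Sylow $p$-subgroups.
\end{enumerate}
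\end{lemma}

\begin{proof}
Part (i) is the bound of Landazuri and Seitz \cite{LS}. For (ii), in the
linear and Suzuki cases only the identity fixes three points. In the unitary
and Ree cases, a nontrivial element of $T$ fixes either just the two given
points, or the $q+1$ points of the block of the unital through them
\cite[Appendix~A]{HKT}.

For (iii) we use the known maximal subgroups of $G_0$, which are tabulated in
\cite[Ch.~8]{BHR}. If $G_0=\PSL_2(q)$, then the condition on $J_w$ excludes
the dihedral groups and $A_4$, $S_4$, $A_5$. So $J$ is $\PSL_2(q_0)$ or
$\PGL_2(q_0)$ with $q_0^2\le q$, and has $q_0+1$ Sylow $p$-subgroups. In the
other cases, the condition on $|J|$ excludes the subgroups of bounded order
and the normalizers of tori. The latter have order $O(q)$ in the Suzuki and
Ree cases, and order $O(q^2)$ in the unitary case. The remaining
possibilities are these:
\begin{itemize}
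\item $\Sz(q_0)$ in $\Sz(q)$, with $q_0^3\le q$, which has $q_0^2+1$ Sylow
$p$-subgroups;
\item a unitary or Ree subfield subgroup, with $q_0^3\le q$, which has
$q_0^3+1$;
\item the stabilizer of a nonisotropic point or of a conic in $\PSU_3(q)$, or
the subgroup $C_2\times\PSL_2(q)$ of $\Ree(q)$, each of which has $q+1$.
\end{itemize}
In every case the number is at most $h+1$.
\end{proof}

\end{document}
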